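\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\s}{\sigma}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\ro}{\varrho}
\newcommand{\tro}{\tilde\varrho}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\hf}{\tfrac12}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Wong--Zakai and support theorems]
{Stochastic 2D hydrodynamical systems:\\ a short proof of the Wong--Zakai\\ and support theorems}
\author{Claude}
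\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wong--Zakai theorem and the support theorem of Chueshov and Millet for abstract 2D hydrodynamical models with multiplicative trace class noise. Both results are obtained in the space $C([0,T];H)\cap L^2(0,T;V)$, without the extra regularity of the solution assumed in their original statements. The proof rests on one linear estimate: a force which is conditionally centered after a short delay acts on a parabolic equation as an average of martingales.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stochastic evolution equation
\begin{equation}\label{U}
dU+\big[AU+B(U,U)+R(U)\big]\,dt=\Xi(U)\,dW,\qquad U(0)=\xi,
\end{equation}
in a Gelfand triple $V\subset H\subset V'$. I.~Chueshov and A.~Millet \cite{CM1} proposed it as a common form of the 2D Navier--Stokes, MHD and B\'enard systems, the 3D Leray $\alpha$-model and several shell models. In \cite{CM2} they identified the support of the law of $U$ in $X=C([0,T];H)\cap L^2(0,T;V)$ with the closure of the set of controlled trajectories. They derived this from a general Wong--Zakai theorem, whose proof takes up most of that paper. Our aim is to prove both theorems by a much shorter argument.

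For diffusions in finite dimensions these questions go back to E.~Wong and M.~Zakai \cite{WZ} and to D.W.~Stroock and S.R.S.~Varadhan \cite{SV}. A.~Millet and M.~Sanz-Sol\'e \cite{MS} showed that one convergence theorem for an adapted interpolation of the noise, combined with Girsanov's theorem, determines the support; see also V.~Mackevi\v{c}ius \cite{Mac}. After \cite{CM2}, Wong--Zakai and support theorems were obtained by T.~Ma and R.~Zhu \cite{MZ} for locally monotone equations, by K.~Kinra and M.T.~Mohan \cite{KM} for Brinkman--Forchheimer equations, and by A.~Kumar, K.~Kinra and M.T.~Mohan \cite{KKM} for fully locally monotone equations. These works allow drifts that we do not consider. They keep the starting point of \cite{CM2}, where the term driven by the smoothed noise is rewritten as a stochastic integral, so that It\^o's formula can be applied to the squared distance between the solution $u$ and its approximation $u^n$. In \cite{CM2} this leads to some twenty remainder terms, and to estimates on the time increments of both $u$ and $u^n$, each proved by a bootstrap. Pathwise transformations offer another route when the noise is one-dimensional (see U.~Manna and S.~Satpathi \cite{MaSa} for a recent example), but they do not apply to general non-commuting coefficients.

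We regard $u^n-u$ instead as the solution of a linear parabolic equation, and we estimate the response to each force separately. Let $\de$ be the mesh of the interpolation. Suppose that a force $f(s)$ has mean zero given the past at time $s-2\de$. Then its values along any grid of step $2\de$ are martingale differences. Averaging over the position of the grid shows that the response to $f$ has mean square norm in $X$ at most $C\de\,\EE\int|f|^2ds$. This one bound (Lemma~\ref{le:center}) handles both the leading part of the smoothed noise, which has size $\de^{-1/2}$, and all the second order fluctuations. The drift correction is then a single conditional expectation. The remaining error only has to be small in $L^2(0,T;V')$, and for this a crude increment bound, given by the inequality $|v|^2\le\|v\|\,\|v\|_{V'}$, is enough.

Several ingredients are borrowed. The reduction of the support theorem to a convergence theorem is that of \cite{MS,CM2}. The localization, and the use of Taylor's formula together with a bound for the derivative of the diffusion coefficient on $V'$, come from \cite{CM2}. Averaging over grids is a continuous version of the familiar treatment of $m$-dependent sums (see W.~Hoeffding \cite{Ho}). The bound on each grid is an elementary case of known inequalities for stochastic convolutions (see \cite{Ko,EV}). Separating a conditional mean from a centered part is also the principle of K.~L\^e's stochastic sewing lemma \cite{Le}, and subtracting a linear response before arguing pathwise is classical for additive noise. The only results we use without proof are the well-posedness statements recalled in Section~\ref{s:model} and standard facts of stochastic calculus.

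Section~\ref{s:model} sets out the model. In Section~\ref{s:main} we state the two theorems and reduce them to a local convergence result. That result is proved in Section~\ref{s:conv}, using the linear estimates of Section~\ref{s:lin} and the increment bounds of Section~\ref{s:incr}.

\section{Description of the model}\label{s:model}

\subsection{Deterministic part}
Let $A$ be a positive definite self-adjoint operator in a separable Hilbert space $(H,|\cdot|)$. We equip $V=Dom(A^{1/2})$ with the norm $\|v\|=|A^{1/2}v|$ and write $\|\cdot\|_*$ for the norm of its dual $V'$. Thus
\begin{equation}\label{interp}
\|v\|_*\le C|v|,\qquad \|Av\|_*=\|v\|,\qquad |v|^2\le\|v\|\,\|v\|_* .
\end{equation}

\noindent{\bf Condition (B):} {\it The map $B:V\times V\to V'$ is bilinear, and $\langle B(v_1,v_2),v_3\rangle=-\langle B(v_1,v_3),v_2\rangle$. There is a Banach space $\HH$ with $V\subset\HH\subset H$ such that}
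\[
\|v\|_\HH^2\le C|v|\,\|v\|,\qquad \|B(v,w)\|_*\le C\|v\|_\HH\|w\|_\HH,\qquad v,w\in V.
\]

Put $B(v)=B(v,v)$. Since $B(v)-B(w)=B(v-w,v)+B(w,v-w)$, we have
\begin{equation}\label{Blip}
\|B(v)-B(w)\|_*^2\le C\big(|v|\,\|v\|+|w|\,\|w\|\big)\,|v-w|\,\|v-w\| .
\end{equation}
Fix $T>0$. For $t\in[0,T]$ set
\[
\|w\|_{X_t}^2=\sup_{0\le s\le t}|w(s)|^2+\int_0^t\|w(s)\|^2ds .
\]
The space $X=C([0,T];H)\cap L^2(0,T;V)$ carries the norm $\|\cdot\|_X=\|\cdot\|_{X_T}$.

\subsection{Noise}
Let $(\Omega,\cF,(\cF_t),\PP)$ satisfy the usual conditions, and let $W$ be an $(\cF_t)$-Wiener process in $H$ with positive trace class covariance $Q$. Then $W=\sum_j\beta_j\epsilon_j$, where the $\beta_j$ are independent standard Brownian motions and $\epsilon_j=q_j^{1/2}e_j$ for an orthonormal basis $(e_j)$ of $H$ with $Qe_j=q_je_j$. The $\epsilon_j$ form an orthonormal basis of $H_0=Q^{1/2}H$, whose norm is denoted by $|\cdot|_0$. We write $L_Q$ for the space of Hilbert--Schmidt operators from $H_0$ to $H$, so that $|g|_{L_Q}^2=\sum_j|g\epsilon_j|^2$. For $t<0$ we put $W(t)=0$ and $\cF_t=\cF_0$.

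Given $n\ge1$, let $\de=T2^{-n}$ and $t_k=k\de$. For $s\in[t_k,t_{k+1})$ define
\[
\dot\beta_j^n(s)=\frac{\beta_j(t_k)-\beta_j(t_{k-1})}{\de},\qquad
\dot W^n(s)=\sum_{j\le n}\dot\beta^n_j(s)\epsilon_j,\qquad
\theta_n(s)=\frac{s-t_k}{\de}.
\]
The primitives $\beta_j^n$ and $W^n$ are taken to vanish for $t\le 0$. Thus $\beta_j^n$ is the polygonal interpolation of $\beta_j$, delayed by $\de$. Throughout the paper we write
\[
s'=s-2\de .
\]
Since $s'<t_{k-1}$, the variables $\dot\beta^n_j(s)$, $j\ge1$, are independent of $\cF_{s'}$. They are also mutually independent, centered and Gaussian, with variance at most $1/\de$. In particular the stopping time
\[
\vartheta_n=\inf\Big\{t\ge0:\ \max_{j\le n}|\dot\beta_j^n(t)|>n\de^{-1/2}\Big\}\wedge T
\]
satisfies
\begin{equation}\label{tail}
\PP(\vartheta_n<T)\le 2n2^ne^{-n^2/2}\to0 .
\end{equation}

\subsection{Diffusion coefficients}
We use two diffusion coefficients $\s,\ts$, a control coefficient $G$ and a drift $R$. Put $\s_j(v)=\s(v)\epsilon_j$ and $\ts_j(v)=\ts(v)\epsilon_j$. Balls are always balls of $H$.
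\medskip

\noindent{\bf Condition (S):} {\it The maps $\s,\ts:H\to L_Q$ are Lipschitz.}
\medskip

\noindent{\bf Condition (DS):} {\it Each $\ts_j:H\to H$ is twice Fr\'echet differentiable. For every $N$ there is $C_N$ such that, for all $j\ge1$, $|x|\le N$ and $v\in V$,
\[
|D\ts_j(x)|_{L(H,H)}+|D^2\ts_j(x)|_{L(H\times H,H)}\le C_N,\qquad
\|[D\ts_j(x)]^*v\|\le C_N\|v\| .
\]
The maps
\[
\ro_n(x)=\sum_{j\le n}D\ts_j(x)\s_j(x),\qquad \tro_n(x)=\sum_{j\le n}D\ts_j(x)\ts_j(x)
\]
converge uniformly on balls to maps $\ro,\tro:H\to H$ which are Lipschitz on balls.}
\medskip

\noindent{\bf Condition (GR):} {\it The maps $G:H\to L(H_0,H)$ and $R:H\to H$ are Lipschitz on balls.}
\medskip

Each of our four conditions follows from the condition of the same name in \cite{CM2}.

\subsection{Basic and approximate problems}
Let $\cA_M$ be the set of progressively measurable $H_0$-valued processes $h$ with $\int_0^T|h|_0^2\,ds\le M$ a.s. For $h\in\cA_M$ put
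\[
F(s,v)=-B(v)-R(v)+G(v)h(s).
\]
Given an $\cF_0$-measurable $H$-valued variable $\xi$, we compare the equations
\begin{align}
du+Au\,ds&=F(s,u)\,ds+(\s+\ts)(u)\,dW,\label{main}\\
du^n+Au^n\,ds&=F(s,u^n)\,ds+\s(u^n)\,dW
+\big[\ts(u^n)\dot W^n-(\ro+\hf\tro)(u^n)\big]ds,\label{appr}
\end{align}
both with initial value $\xi$. A solution is an adapted process with paths in $X$ which satisfies the integrated equation in $V'$.

We shall need the following well-posedness result.
\medskip

\noindent{\bf (WP)} {\it Assume {\bf (B)} and {\bf (S)}. If $G$ and $R$ are globally Lipschitz, $h\in\cA_M$ and $\EE|\xi|^4<\infty$, then \eqref{main} has a pathwise unique solution {\rm\cite[Theorem 2.4]{CM1}}. If moreover $h=0$ and $\xi$ is deterministic, then by the Yamada--Watanabe theorem {\rm\cite{RSZ}} the law of the solution does not depend on the stochastic basis or on the $Q$-Wiener process.}

\subsection{Linear problem}
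Let $a$ and $b$ be progressively measurable, with paths in $L^2(0,T;V')$ and $L^2(0,T;L_Q)$ respectively. The equation
\[
d\zeta+A\zeta\,ds=a\,ds+b\,dW,\qquad\zeta(0)=0,
\]
has a unique solution, and uniqueness holds path by path on every interval $[0,t]$. With $S(t)=e^{-tA}$, the solution is $S*a+S\diamond b$, where
\[
(S*a)(t)=\int_0^tS(t-s)a(s)\,ds,\qquad (S\diamond b)(t)=\int_0^tS(t-s)b(s)\,dW(s).
\]
The energy identity and the Burkholder--Davis--Gundy inequality give the usual bounds (see \cite[Section 4.2]{PR})
\begin{equation}\label{energy}
\|S*a\|_{X_t}^2\le2\int_0^t\|a\|_*^2\,ds,\qquad
\EE\|S\diamond b\|_{X_t}^2\le C\,\EE\int_0^t|b|_{L_Q}^2\,ds .
\end{equation}

\section{Main results}\label{s:main}

We begin with the approximation theorem.

\begin{theorem}\label{th:WZ}
Assume {\bf (B)}, {\bf (S)}, {\bf (DS)} and {\bf (GR)}, and let $h\in\cA_M$. If $u$ solves \eqref{main} and $u^n$ solves \eqref{appr} for each $n$, then for every $\la>0$
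\[
\lim_{n\to\infty}\PP\big(\|u^n-u\|_X\ge\la\big)=0 .
\]
\end{theorem}

Now let $\xi\in H$ be deterministic. Suppose that {\bf (S)} and {\bf (DS)} hold with $\s=\ts=\Xi$, and write $\ro_\Xi$ for the corresponding map $\ro$. Let $\cL$ be the set of all $v\in X$ which solve
\begin{equation}\label{skel}
\partial_tv+Av+B(v)+R(v)+\hf\ro_\Xi(v)=\Xi(v)\phi,\qquad v(0)=\xi,
\end{equation}
for some $\phi\in L^2(0,T;H_0)$.

\begin{theorem}\label{th:supp}
Assume {\bf (B)}, let $\Xi$ and $\xi$ be as above, and let $R:H\to H$ be Lipschitz. Then the law of the solution $U$ of \eqref{U} has support $\overline\cL$, the closure of $\cL$ in $X$.
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1 and 3.2 of \cite{CM2}. There it is also assumed that $t\mapsto\|u(t)\|_\HH$ is continuous, that its stopped supremum has a moment, and that $\sum_{j>n}|\ts_j|^2\to0$ uniformly on balls. We need none of this. As in \cite{CM2}, the embedding $V\subset H$ need not be compact, and the diffusion coefficients need not take values in $V$.
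\end{remark}

Condition {\bf (DS)} does not restrict the growth of $\ro_\Xi$, so we do not presume that \eqref{skel} has a global solution for every $\phi$. For this reason we prove Theorem~\ref{th:WZ} in the following local form. The theorem follows from it on letting $N\to\infty$.

\begin{prop}\label{pr:loc}
Assume {\bf (B)}, {\bf (S)}, {\bf (DS)} and {\bf (GR)}. Let $h\in\cA_M$ and $N>1$, and let $u$ solve \eqref{main}. Let $u^n$ be adapted processes with paths in $X$ which satisfy \eqref{appr} on $[0,\tau_n]$, where
\begin{equation}\label{tau}
\tau_n=\vartheta_n\wedge\inf\big\{t\ge0:\ \|u\|_{X_t}\vee\|u^n\|_{X_t}\ge N\big\}.
\end{equation}
Then $\EE\|u^n-u\|_{X_{\tau_n}}^2\to0$, and for every $\la\in(0,1]$
\begin{equation}\label{loc}
\lim_{n\to\infty}\PP\big(\|u\|_X\le N-1,\ \|u^n-u\|_X\ge\la\big)=0 .
\end{equation}
\end{prop}

We denote by $\pi_N$ the radial projection of $H$ onto the ball $\{|x|\le N\}$.

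\begin{proof}[Proof of Theorem \ref{th:supp}]
We follow \cite{MS,CM2}. First take $\s=0$, $\ts=\Xi$ and $G=0$, so that $u=U$, $\ro=0$ and $\tro=\ro_\Xi$. Fix $N>1$. Let $u^n$ solve \eqref{skel} with $\phi=1_{[0,\vartheta_n)}\dot W^n$ and with $\ro_\Xi$ replaced by the globally Lipschitz map $\ro_\Xi\circ\pi_N$. This process exists by {\bf (WP)}, applied with zero diffusion and the bounded control $\phi$. It satisfies \eqref{appr} on $[0,\tau_n]$, and its path belongs to $\cL$ whenever $\|u^n\|_X\le N$. Hence \eqref{loc} gives
\[
\PP\big(\|U\|_X\le N-1,\ \operatorname{dist}_X(U,\cL)\ge\la\big)=0,\qquad 0<\la\le1 .
\]
As $N$ and $\la$ are arbitrary, $U\in\overline\cL$ a.s.

For the opposite inclusion, let $v\in\cL$ correspond to the control $\phi$, and put
\[
\widehat W(t)=W(t)-\int_0^t(\dot W^n-\phi)\,ds .
\]
Cut each interval $[t_k,t_{k+1})$ into four equal parts. On each part, $\frac12\int|\dot W^n-\phi|_0^2\,ds$ is at most a constant plus one quarter of a chi-square variable, so Novikov's condition holds there. By Girsanov's theorem \cite[Theorem 10.14]{DZ}, $\widehat W$ is a $Q$-Wiener process under some probability $\QQ_n$ equivalent to $\PP$. Let $u^n$ solve \eqref{U} with $\widehat W$ in place of $W$. By {\bf (WP)}, its law under $\QQ_n$ is the law of $U$ under $\PP$.

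Now take $\s=G=\Xi$, $\ts=-\Xi$ and $h=\phi$, and replace $R$ by $R+\hf\ro_\Xi$, as {\bf (GR)} permits. Then $\ro+\hf\tro=-\hf\ro_\Xi$. Thus, under $\PP$, the process $u^n$ solves \eqref{appr} and $v$ solves \eqref{main}. Given $\la>0$, Theorem~\ref{th:WZ} yields an $n$ with $\PP(\|u^n-v\|_X<\la)>0$. Therefore
\[
\PP(\|U-v\|_X<\la)=\QQ_n(\|u^n-v\|_X<\la)>0 .
\]
So $v$ lies in the support, which is a closed set.
\end{proof}

\section{Preliminary step: two linear estimates}\label{s:lin}

We call a progressively measurable process $f\in L^2(\Omega\times[0,T];H)$ \emph{$\de$-centered} if
\[
\EE\big[f(s)\,\big|\,\cF_{s'}\big]=0\quad\text{for a.e. } s\in[0,T].
\]

\begin{lemma}\label{le:center}
There is an absolute constant $C$ such that every $\de$-centered $f$ satisfies
\[
\EE\|S*f\|_{X_t}^2\le C\de\,\EE\int_0^t|f(s)|^2ds,\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
For $l\in(0,2\de)$ put $s_k=l+2k\de$, $k\ge0$, and
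\[
\zeta^l(t)=\sum_{s_k\le t}S(t-s_k)f(s_k),\qquad\text{so that}\qquad S*f=\int_0^{2\de}\zeta^l\,dl .
\]
For a.e.\ $l$, the variables $f(s_k)$ are square integrable martingale differences with respect to $(\cF_{s_k})$. The function $\zeta^l$ jumps by $f(s_k)$ at $s_k$ and solves $\partial_t\zeta+A\zeta=0$ between jumps. Hence
\[
|\zeta^l(t)|^2+2\int_0^t\|\zeta^l\|^2ds=\sum_{s_k\le t}|f(s_k)|^2+2\sum_{s_k\le t}\big(\zeta^l(s_k-),f(s_k)\big).
\]
The last sum is a discrete martingale, because $\zeta^l(s_k-)$ is $\cF_{s_{k-1}}$-measurable. Write $\Gamma_l=\sum_{s_k\le t}|f(s_k)|^2$. The Burkholder--Davis--Gundy inequality gives
\[
\EE\|\zeta^l\|_{X_t}^2\le C\,\EE\Gamma_l+C\,\EE\big(\|\zeta^l\|_{X_t}\Gamma_l^{1/2}\big).
\]
The left side is finite, since $\zeta^l$ is a finite sum. Thus $\EE\|\zeta^l\|^2_{X_t}\le C\,\EE\Gamma_l$, and
\[
\EE\|S*f\|_{X_t}^2\le2\de\int_0^{2\de}\EE\|\zeta^l\|_{X_t}^2\,dl
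\le C\de\int_0^{2\de}\EE\Gamma_l\,dl=C\de\,\EE\int_0^t|f|^2ds .\qedhere
\]
\end{proof}

For a progressively measurable $g\in L^2(\Omega\times[-T,T];L_Q)$ set
\[
(S\diamond_n g)(t)=\int_0^tS(t-s)\,g(s')\dot W^n(s)\,ds .
\]
By independence, $g(s')\dot W^n(s)$ is $\de$-centered and has second moment at most $\de^{-1}\EE|g(s')|_{L_Q}^2$. So Lemma~\ref{le:center} gives, uniformly in $n$,
\begin{equation}\label{unif}
\EE\|S\diamond_ng\|_{X_t}^2\le C\,\EE\int_0^t|g(s')|_{L_Q}^2\,ds .
\end{equation}

\begin{lemma}\label{le:dens}
Let $g$ be as above, and let $p\in L^2(\Omega\times[0,T];H)$ be progressively measurable. Then
\[
\eta_n:=S\diamond_ng-S\diamond g+S*\big((\theta_n-\hf)p\big)\longrightarrow0\quad\text{in }L^2(\Omega;X).
\]
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{unif}, the linear maps $(g,p)\mapsto\eta_n$ are bounded uniformly in $n$. By density it is enough to treat the two cases
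\[
g=1_{(a,b]}\,(\epsilon_j,\cdot)_0\,Z,\quad p=0\qquad\text{and}\qquad g=0,\quad p=1_{(a,b]}Z,
\]
where $Z$ is a bounded $\cF_a$-measurable variable with values in $V$. In both cases $\eta_n(t)+\int_0^tA\eta_n\,ds=r_n(t)Z$ with a continuous real process $r_n$. Hence $\eta_n=r_nZ-S*(r_nAZ)$, and \eqref{energy} gives $\|\eta_n\|_X\le C\sup_{t\le T}|r_n(t)|$.

In the first case, for $n\ge j$,
\[
r_n(t)=\beta_j^n\big((b+2\de)\wedge t\big)-\beta^n_j\big((a+2\de)\wedge t\big)-\beta_j(b\wedge t)+\beta_j(a\wedge t).
\]
This tends to zero uniformly in $t$ by the continuity of $\beta_j$, and it is dominated by $4\sup_{[0,T]}|\beta_j|$. In the second case $|r_n|\le\de$, because $\theta_n-\hf$ has integral zero over each $[t_k,t_{k+1})$.
\end{proof}

\begin{remark}
The convergence in Lemma~\ref{le:dens} need not be uniform over bounded sets of $g$. Indeed, take $g=(\epsilon_1,\cdot)_0\,e$, where $Ae=\mu e$ and $|e|=1$. As $\mu\to\infty$ with $n$ fixed, $\EE\int_0^T\|S\diamond g\|^2ds\to T/2$, whereas $\EE\int_0^T\|S\diamond_ng\|^2ds\le T/(\mu\de)\to0$. In \cite[Section 6]{CM2} the corresponding term is written as a stochastic integral whose integrand depends on the upper limit of integration. It\^o's formula does not apply directly to such an expression, and the two lemmas above take the place of that step.
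\end{remark}

\section{Time increments}\label{s:incr}

From now on we work under the hypotheses of Proposition~\ref{pr:loc} and write $\tau=\tau_n$. Constants $C$ may depend on $N$, $M$, $T$ and the coefficients, but not on $n$. The notation $\alpha\lesssim\gamma$ means $\alpha\le Cn^C\gamma$. Such polynomial factors are harmless next to a positive power of $\de=T2^{-n}$.

Put $u(s)=u^n(s)=\xi$ for $s<0$, and let
\[
\chi(s)=1_{\{s\vee0<\tau\}} .
\]
This process is adapted and nonincreasing. If $\chi(s)=1$, then $|u(s)|\vee|u^n(s)|\le N$ and $|\dot\beta_j^n(s)|\le n\de^{-1/2}$ for $j\le n$. By \eqref{interp}, \eqref{Blip} with $w=0$, and \eqref{tau}, equation \eqref{appr} on $[0,\tau]$ has the form
\begin{equation}\label{short}
du^n=a\,ds+\s(u^n)\,dW+\ts(u^n)\dot W^n\,ds,\qquad\text{where}\quad\int_0^\tau\|a\|_*^2\,ds\le C .
\end{equation}
We set $a=0$ at negative times. Freezing the diffusion coefficients at time $s'$, we approximate the increment $u^n(s)-u^n(s')$ by
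\[
I(s)=\s(u^n(s'))\big[W(s)-W(s')\big]+\ts(u^n(s'))\big[W^n(s)-W^n(s')\big].
\]
The first term is understood as a stochastic integral over $[s',s]$.

\begin{lemma}\label{le:incr}
Uniformly in $l\in[0,2\de]$ and $s\in[0,T]$, we have
\begin{align}
\EE\int_0^\tau|u^n(t)-u^n(t-l)|^2dt&\lesssim\de^{1/2},\label{inc1}\\
\EE\int_0^\tau\|u^n(t)-u^n(t')-I(t)\|_*^2\,dt&\lesssim\de^{3/2},\label{inc2}\\
\EE\,\chi(s')|I(s)|^4&\lesssim\de^2.\label{inc3}
\end{align}
\end{lemma}

\begin{proof}
Let $t'\le r\le t$, and let $b,\tilde b$ be continuous adapted $L_Q$-valued processes on $[r,t]$. On $\{\chi(t)=1\}$ we may insert $\chi$ into integrals over $[r,t]$. So It\^o's isometry, Schwarz's inequality and the bound $\chi|\dot W^n|_0^2\le n^3/\de$ give
\begin{equation}\label{iso}
\EE\,\chi(t)\Big|\int_r^tb\,dW+\int_r^t\tilde b\,\dot W^nds\Big|^2\lesssim\EE\int_r^t\chi\,\big(|b|_{L_Q}^2+|\tilde b|_{L_Q}^2\big)\,ds .
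\end{equation}
Together with \eqref{short}, this shows that $\EE\,\chi(t)\|u^n(t)-u^n(t-l)\|_*^2\lesssim\de$. We also have $\int_l^T\chi(t)\|u^n(t)-u^n(t-l)\|^2dt\le4N^2$. By the last inequality in \eqref{interp}, the left side of \eqref{inc1} is therefore at most
\[
4N^2l+2N\Big(\int_l^T\EE\,\chi(t)\|u^n(t)-u^n(t-l)\|_*^2\,dt\Big)^{1/2}\lesssim\de^{1/2}.
\]

Next, for $t<\tau$,
\begin{align*}
u^n(t)-u^n(t')-I(t)=\int_{t'}^ta\,ds&+\int_{t'}^t\big[\s(u^n(s))-\s(u^n(t'))\big]dW(s)\\
&+\int_{t'}^t\big[\ts(u^n(s))-\ts(u^n(t'))\big]\dot W^n(s)\,ds .
\end{align*}
By Schwarz's inequality and Fubini's theorem,
\[
\int_0^\tau\Big\|\int_{t'}^ta\,ds\Big\|_*^2dt\le4\de^2\int_0^\tau\|a\|_*^2\,ds\le C\de^2 .
\]
For the other two terms we use \eqref{iso}, {\bf (S)} and the substitution $l=s-t'$. Their contribution to \eqref{inc2} is
\[
\lesssim\int_0^{2\de}\EE\int_0^\tau|u^n(s)-u^n(s-l)|^2\,ds\,dl\lesssim\de^{3/2}.
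\]

Finally, suppose that $\chi(s')=1$. Conditionally on $\cF_{s'}$, the first term of $I(s)$ is a centered Gaussian vector with second moment at most $C\de$. The second term is bounded by $C\int_{s'}^s|\dot W^n|_0\,dt$, and $\EE|\dot W^n(t)|_0^4\le3n^2\de^{-2}$. This proves \eqref{inc3}.
\end{proof}

\section{Proof of the convergence result}\label{s:conv}

\subsection{The drift correction}
We first expand the term driven by the smoothed noise. The two errors are of the kinds controlled by Lemma~\ref{le:center} and by \eqref{energy}.

\begin{lemma}\label{le:exp}
For $0\le s<\tau$ we have
\begin{equation}\label{exp}
\ts(u^n(s))\dot W^n(s)=\ts(u^n(s'))\dot W^n(s)+\big(\ro+\theta_n(s)\tro\big)(u^n(s))+f_n(s)+\kappa_n(s),
\end{equation}
where $f_n$ is $\de$-centered and
\[
\de\,\EE\int_0^T|f_n|^2ds+\EE\int_0^\tau\|\kappa_n\|_*^2\,ds\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We claim that for all $j\geq 1$, $|x|,|y|\le N$ and $v\in H$,
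\begin{equation}\label{taylor}
\|\ts_j(y)-\ts_j(x)-D\ts_j(x)v\|_*\le C\big(\|y-x-v\|_*+|v|^2\big).
\end{equation}
If $|v|>1$, the left side is at most $C(1+|v|)\le2C|v|^2$. Let $|v|\le1$. By duality, {\bf (DS)} gives $\|D\ts_j(\cdot)w\|_*\le C\|w\|_*$ on the ball of radius $N+1$, for every $w\in H$. Integrating along a segment, we get $\|\ts_j(y)-\ts_j(x+v)\|_*\le C\|y-x-v\|_*$. Taylor's formula gives $|\ts_j(x+v)-\ts_j(x)-D\ts_j(x)v|\le C|v|^2$, and \eqref{taylor} follows.

Now write $x=u^n(s')$ and put
\[
Y(s)=\chi(s')\sum_{j\le n}\dot\beta_j^n(s)\,D\ts_j(x)I(s).
\]
By \eqref{inc3} and Schwarz's inequality, $\EE|Y(s)|^2\lesssim1$. Apply \eqref{taylor} with $y=u^n(s)$ and $v=I(s)$, and use $|\dot\beta_j^n(s)|\le n\de^{-1/2}$ for $s<\tau$. Then \eqref{inc2} and \eqref{inc3} yield
\begin{equation}\label{rem}
\EE\int_0^\tau\big\|\big[\ts(u^n(s))-\ts(x)\big]\dot W^n(s)-Y(s)\big\|_*^2\,ds\lesssim\de^{-1}\big(\de^{3/2}+\de^2\big)\lesssim\de^{1/2}.
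\end{equation}

Next we compute the conditional mean of $Y(s)$. Let $s\in[t_k,t_{k+1})$ with $k\ge1$, and let $\gamma_i=\beta_i(t_k)-\beta_i(t_{k-1})=\de\dot\beta^n_i(s)$. Up to $\cF_{t_{k-1}}$-measurable terms, $\beta_i(s)-\beta_i(s')$ equals $\gamma_i+[\beta_i(s)-\beta_i(t_k)]$, and $\beta_i^n(s)-\beta^n_i(s')$ equals $\theta_n(s)\gamma_i$. After multiplication by $\dot\beta_j^n(s)=\gamma_j/\de$, only the terms containing $\gamma_j^2$ have nonzero mean given $\cF_{t_{k-1}}$. Since $Y=0$ on $[0,\de)$, we obtain
\[
\bar Y(s):=\EE\big[Y(s)\,\big|\,\cF_{s'}\big]=1_{\{s\ge\de\}}\,\chi(s')\big(\ro_n+\theta_n(s)\tro_n\big)(x).
\]
The process $f_n=Y-\bar Y$ is $\de$-centered, and $\EE|f_n(s)|^2\le\EE|Y(s)|^2\lesssim1$.

Define $\kappa_n$ by \eqref{exp}. It is the sum of the remainder estimated in \eqref{rem} and of $\bar Y(s)-(\ro+\theta_n(s)\tro)(u^n(s))$. By {\bf (DS)}, the latter has mean square integral over $[0,\tau]$ at most
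\[
C\de+C\sup_{|y|\le N}\big(|\ro_n(y)-\ro(y)|^2+|\tro_n(y)-\tro(y)|^2\big)+C\,\EE\int_0^\tau|u^n(s)-u^n(s')|^2ds .
\]
This tends to zero by {\bf (DS)} and \eqref{inc1}.
\end{proof}

\subsection{Proof of Proposition \ref{pr:loc}}
Let $z=u^n-u$. Let $\eta_n$ be given by Lemma~\ref{le:dens} for the bounded processes $g=\ts(\pi_Nu)$ and $p=\tro(\pi_Nu)$, which do not depend on $n$. Subtract \eqref{main} from \eqref{appr} and insert \eqref{exp}. Uniqueness for the linear problem gives
\[
z=S*\Phi+\zeta\quad\text{on }[0,\tau],
\]
where
\begin{align*}
\Phi&=\chi\,\big[F(\cdot,u^n)-F(\cdot,u)+(\theta_n-\hf)\big(\tro(u^n)-\tro(u)\big)\big],\\
\zeta&=S\diamond\big(\chi[\s(u^n)-\s(u)]\big)+S\diamond_n\big(\chi[\ts(u^n)-\ts(u)]\big)+S*(f_n+\chi\kappa_n)+\eta_n .
\end{align*}

We remove $\Phi$ by a pathwise argument. By \eqref{Blip}, {\bf (GR)}, {\bf (DS)} and Young's inequality,
\[
\|\Phi\|_*^2\le\tfrac18\|z\|^2+C\psi\,|z|^2,\qquad \psi=1+|h|_0^2+\|u\|^2+\|u^n\|^2 .
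\]
For $t\le\tau$, the first bound in \eqref{energy} then gives
\[
\|z\|_{X_t}^2\le4\int_0^t\|\Phi\|_*^2\,ds+2\|\zeta\|_{X_t}^2
\le\hf\|z\|_{X_t}^2+C\int_0^t\psi\,\|z\|_{X_s}^2\,ds+2\|\zeta\|_{X_t}^2 .
\]
Since $\int_0^\tau\psi\,ds\le T+M+2N^2$, Gronwall's lemma yields
\begin{equation}\label{path}
\|z\|_{X_{t\wedge\tau}}^2\le C\|\zeta\|_{X_t}^2,\qquad t\in[0,T],
\end{equation}
with a deterministic constant.

Set $m_n(t)=\EE\|z\|_{X_{t\wedge\tau}}^2$, which is at most $4N^2$. Both $\EE\,\chi(s)|z(s)|^2$ and $\EE\,\chi(s')|z(s')|^2$ are bounded by $m_n(s)$. We estimate the first two terms of $\zeta$ by \eqref{energy}, \eqref{unif} and {\bf (S)}. The third term tends to zero in $L^2(\Omega;X)$ by Lemma~\ref{le:exp}, Lemma~\ref{le:center} and \eqref{energy}. The fourth does so by Lemma~\ref{le:dens}. Taking expectations in \eqref{path}, we find
\[
m_n(t)\le C\int_0^tm_n(s)\,ds+o(1),
\]
uniformly in $t\in[0,T]$. A second use of Gronwall's lemma gives $m_n(T)\to0$, which is the first assertion.

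Finally, suppose that $\|u\|_X\le N-1$, $\vartheta_n=T$ and $\|z\|_{X_\tau}<\la\le1$. Then $\|u\|_{X_\tau}\vee\|u^n\|_{X_\tau}<N$. These norms are continuous in time, so $\tau=T$ and $\|z\|_X<\la$. The probability in \eqref{loc} is thus at most
\[
\PP(\vartheta_n<T)+\la^{-2}m_n(T),
\]
and this tends to zero by \eqref{tail}. Proposition~\ref{pr:loc} is proved, and with it Theorems~\ref{th:WZ} and~\ref{th:supp}.\qed

\end{document}
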